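\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sinc}{sinc}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\one{\mathbf{1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A universal bound for non-central sections of a cube]{A universal lower bound\\ for non-central sections of a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Volume, non-central section, cube, log-concave measure}
\subjclass[2020]{Primary: 52A38, 52A40. Secondary: 60E15}

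\begin{abstract}
Let $F\subset\R^n$ be an affine subspace at distance $r\le\frac12$ from the center of the cube $[-\frac12,\frac12]^n$. We prove that $F$ cuts the cube in a set of volume at least $e^{-6r^2}\ge e^{-3/2}$, whatever the dimension and the codimension of $F$. This removes the dependence on the codimension from a theorem of K\"onig and Rudelson, and for $r=0$ it is Vaaler's theorem. In every codimension, the constant $e^{-3/2}$ is optimal up to a factor smaller than $1.39$. For hyperplanes we find the optimal constant, which is $\sqrt{6/(\pi e^3)}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Much of the work on volumes of sections of convex bodies grew out of the Busemann--Petty problem and of Bourgain's slicing problem, the latter now settled by Klartag and Lehec \cite{KL}. For a specific body one can ask for more, namely for the extremal sections. The survey of Nayar and Tkocz \cite{NT} describes what is known about this question.

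The basic example is the cube $Q_n=[-\frac12,\frac12]^n$. Its central hyperplane sections have volume at least $1$, by Hadwiger \cite{Ha} and Hensley \cite{He}, and at most $\sqrt2$, by Ball \cite{B}. Vaaler \cite{Va} proved that the lower bound $1$ holds for linear subspaces of every dimension; see Karasev \cite{Kar} for a recent geometric proof.

A lower bound for non-central sections in terms of the distance to the origin can only hold up to the distance $\frac12$, since a subspace lying further away may miss the cube. Let $\e(d)$ be the infimum of $\vol_{n-d}(Q_n\cap F)$ over all $n>d$ and all affine subspaces $F\subset\R^n$ of codimension $d$ at distance at most $\frac12$ from the origin. An estimate of Bobkov and Chistyakov \cite{BC} for sums of uniform random variables shows that $\e(1)>0$. K\"onig and Rudelson \cite{KR} proved that $\e(d)>0$ for every $d$, with a non-explicit bound which deteriorates as $d$ grows. They also showed that
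\[
 \frac1{17}<\e(1)\le c_0:=\sqrt{\frac{6}{\pi e^3}}=0.30836\ldots
\]
Melbourne, Tkocz and Wyczesany \cite{MTW} improved the lower estimate to $\e(1)\ge\sqrt6\,e^{-\sqrt6}=0.2114\ldots$, and Jakimiuk, Murawski and Nayar \cite{JMN} obtained the corresponding bounds at smaller distances. These two papers treat hyperplane sections of all symmetric isotropic bodies, and their estimates are sharp in that class. We are not aware of any improvement of \cite{KR} for $d\ge2$.

Our first main result shows that the codimension plays no role.

\begin{theorem}\label{thm: all}
Let $0<d<n$, and let $F\subset\R^n$ be an affine subspace of codimension $d$ at distance $r\le\frac12$ from the origin. Then
\[
 \vol_{n-d}(Q_n\cap F)\ge e^{-6r^2}.
\]
In particular, $\e(d)\ge e^{-3/2}=0.2231\ldots$ for every $d$.
\end{theorem}

This constant is larger than the one previously known for hyperplanes. For hyperplanes we can go further and find the best constant. Denote the euclidean norm by $|\cdot|$. Following \cite{KR}, for a unit vector $a\in\R^n$ and $t\ge0$ we put
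\[
 A(a,t):=\vol_{n-1}\big(\{x\in Q_n:\ \pr{x}{a}=t/2\}\big).
\]

\begin{theorem}\label{thm: hyp}
For all $n\ge2$, all unit vectors $a\in\R^n$ and all $t\in[0,1]$,
\[
 A(a,t)>\sqrt{\frac{6}{\pi e^3}}.
\]
The constant is best possible, that is, $\e(1)=c_0$.
\end{theorem}

Since $\e(d)\le c_0$ for all $d$, see Remark \ref{rem: diagonal}, Theorem \ref{thm: all} determines $\e(d)$ up to the factor $\sqrt{6/\pi}<1.39$. We do not know whether $\e(d)=c_0$ for $d\ge2$. The complex case, which is also studied in \cite{KR}, is not considered here.

Theorem \ref{thm: all} is proved in Section \ref{sec: all}. Vaaler's argument compares the indicator function of each side of the cube with the Gaussian density $e^{-\pi y^2}$. It rests on a theorem of Kanter \cite{Ka}, which requires symmetry. We keep this scheme, but replace the total mass of a measure by the infimum of its Laplace transform. This quantity comes from Cram\'er's theory of large deviations, and it can be estimated one variable at a time, as in the capacity method of Gurvits \cite{G}. For this quantity, a non-symmetric interval dominates a suitable centered Gaussian function. Barycenter conditions have served as a substitute for symmetry before, in the Gaussian correlation inequalities of Szarek and Werner \cite{SW} and of Nakamura and Tsuji \cite{NaT}. The comparison gives a bound in terms of an arbitrary point of $F$ inside the cube, and we choose this point by solving a convex minimization problem.

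The remaining sections are devoted to Theorem \ref{thm: hyp} and are independent of Section \ref{sec: all}. In Section \ref{sec: Fourier} we treat vectors $a$ without large coordinates, by comparing a characteristic function with the Gaussian one. Section \ref{sec: tails} contains tail bounds for sums of uniform random variables. In Section \ref{sec: hyp} we apply them to vectors having a large coordinate and finish the proof.

\section{A bound independent of the codimension}\label{sec: all}

We use the following standard properties of log-concave measures, see \cite{Bor}. They are preserved by linear maps, by multiplication by log-concave functions and by weak limits. On the line, such a measure is either a point mass or has a log-concave density.

For a measure $\mu$ on $\R^n$, set
\[
 M(\mu):=\inf_{s\in\R^n}\int e^{\pr{s}{y}}\,d\mu(y).
\]
We write $M(f)$ if $\mu$ has density $f$. The functional $M$ is monotone, and it does not change when $\mu$ is multiplied by $e^{\pr{s}{y}}$. If $\mu$ has barycenter $0$, then $M(\mu)=\mu(\R^n)$ by Jensen's inequality. If a measure on $\R$ has a finite Laplace transform and charges both open half-lines, then the infimum is attained at a unique $s$, and $e^{sy}\mu$ has barycenter $0$.

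For $a,b>0$, put
\[
 W(a,b):=M(\one_{[-a,b]}),\qquad G(a):=M\big(\one_{[-a,\infty)}\,g\big),\qquad\text{where } g(y):=e^{-y^2/2}.
\]
The function $W$ is symmetric, homogeneous of degree one and non-decreasing in each variable. Moreover,
\begin{equation}\label{eq: limit}
 \lim_{b\to\infty}W(1,b)=M(\one_{[-1,\infty)})=\inf_{\sigma>0}\frac{e^\sigma}{\sigma}=e.
\end{equation}
Indeed, for $b\ge4$ the integral $\int_{-1}^be^{-\sigma y}\,dy$ exceeds $3$ if $\sigma\le\frac1{10}$, and it is at least $e(1-e^{-b/10})$ if $\sigma\ge\frac1{10}$.

Our first goal is to compare $W$ and $G$. This requires an estimate for truncated normal distributions.

\begin{lemma}\label{lem: truncated}
Let $k\in\R$, and let $Y$ have a density proportional to $e^{ky-y^2/2}$ on $(0,\infty)$. Then $\Var Y\le0.495\,\E Y$.
\end{lemma}

\begin{proof}
Put $D(k)=\E Y$ and $V(k)=\Var Y=D'(k)$, and let
\[
 \lambda(k)=e^{-k^2/2}\Big/\int_{-\infty}^ke^{-y^2/2}\,dy
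\]
be the density of $Y$ at $0$. Then $\lambda'=-\lambda D$, and integration by parts gives $D=k+\lambda$ and $V=1-\lambda D$. Hence $u:=V/D=1/D-\lambda$ satisfies
\[
 u'=-\frac{V}{D^2}+\lambda D=1-\frac uw,\qquad\text{where } w:=\frac{D}{1+D^2}.
\]
For $k>0$ we have $u<1/k$. As $k\to-\infty$, the moments of $|k|Y$ tend to those of a standard exponential variable, so $u\to0$ as well. Thus $u$ attains its maximum at some point $k_*$.

At this point, $u=w$ and $0\ge u''=w'/w$. Since $D$ is strictly increasing with $D'>0$, it follows that $D(k_*)\ge1$ and that $w'\le0$ on $[k_*,\infty)$. On this half-line $(u-w)'+(u-w)/w=-w'\ge0$, and therefore $u\ge w$ there.

On the other hand, $\lambda(0.8)=0.3675\ldots$, so $1.167<D(0.8)<1.168$ and $u(0.8)<0.49<w(0.8)$. This forces $k_*>0.8$. Hence $D(k_*)>1.167$ and
\[
 u(k_*)=w(k_*)<\frac{1.167}{1+1.167^2}<0.495. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem: half-line}
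If $b\ge0.99$, then $G(a)\le W(a,b)$ for all $a>0$.
\end{lemma}

\begin{proof}
Fix $b$ and let $\rho(a)=\log W(a,b)-\log G(a)$. We have $G(a)\le\min(ea,\sqrt{2\pi})$. By \eqref{eq: limit}, $W(a,b)/a\to e$ as $a\to0$, and $W(a,b)\to eb>\sqrt{2\pi}$ as $a\to\infty$. So the lower limits of $\rho$ at $0$ and at $\infty$ are non-negative, and it suffices to show that $\rho\ge0$ at every critical point.

The minimizers in the definitions of $W$ and $G$ yield probability densities
\[
 p(y)=\frac{e^{-\sigma y}}{W(a,b)}\ \text{ on }[-a,b],\qquad q(y)=\frac{e^{-sy-y^2/2}}{G(a)}\ \text{ on }[-a,\infty),
\]
both with mean $0$. By the implicit function theorem, $\sigma$ and $s$ are smooth functions of $a$. As they are minimizers, their derivatives do not contribute to $\rho'$, so $\rho'(a)=p(-a)-q(-a)$. Let $V$ be the variance of $q$. Integrating $p'$, $(yp)'$, $q'$ and $(yq)'$, we find
\[
 p(-a)-p(b)=\sigma,\quad ap(-a)+bp(b)=1,\quad q(-a)=s,\quad aq(-a)+V=1.
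\]
At a critical point, $p(-a)=q(-a)=s$, and so $s-\sigma=p(b)=V/b$. The equality $p(-a)=q(-a)$ then reads
\[
 \rho(a)=\frac{a^2}2-a(s-\sigma)=\frac{a^2}2-\frac{aV}{b}.
\]
The shift of $q$ by $a$ is a density of the form considered in Lemma \ref{lem: truncated}, and its mean is $a$. Thus $V\le0.495\,a\le ab/2$, and $\rho(a)\ge0$.
\end{proof}

We now pass from half-lines to log-concave measures. The reduction is the extreme point argument of Fradelizi and Gu\'edon \cite{FG}, which we include for completeness.

\begin{lemma}\label{lem: comparison}
Assume that $a,b\ge0.99$ and $W(a,b)\ge\sqrt{2\pi}$. Then every finite, compactly supported log-concave measure $\mu$ on $\R$ satisfies
\[
 M(\one_{[-a,b]}\,\mu)\ge M(g\mu).
\]
\end{lemma}

\begin{proof}
Note first that for all $\alpha,\beta>0$,
\begin{equation}\label{eq: intervals}
 W\big(\min(\alpha,a),\min(\beta,b)\big)\ge M(\one_{[-\alpha,\beta]}\,g).
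\end{equation}
If $\alpha\le a$ and $\beta\le b$, this holds because $g\le1$. If $\alpha\ge a$ and $\beta\ge b$, it follows from $W(a,b)\ge\sqrt{2\pi}$. The two other cases follow from Lemma \ref{lem: half-line} and symmetry.

If $\mu$ does not charge one of the open half-lines, both sides of the asserted inequality equal $\mu(\{0\})$. Otherwise, after multiplying $\mu$ by an exponential function and by a constant, we may assume that it belongs to the class $\mathcal L$ of log-concave probability measures $\nu$ on a fixed interval $[-N,N]$ with $\int yg(y)\,d\nu(y)=0$. It is then enough to prove that for every fixed $s\in\R$,
\[
 \Lambda(\nu):=\int_{(-a,b)}e^{sy}\,d\nu(y)-\int g\,d\nu\ge0\qquad\text{for all }\nu\in\mathcal L.
\]
The class $\mathcal L$ is weakly compact, and $\Lambda$ is linear and lower semicontinuous. Among the minimizers of $\Lambda$ on $\mathcal L$, choose $\nu$ maximizing the continuous, strictly convex functional $\sum_{m\ge1}2^{-m}\big(\int(y/N)^m\,d\nu\big)^2$. Then $\nu$ is not a proper convex combination of two distinct elements of $\mathcal L$.

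If $\nu$ is the point mass at $0$, then $\Lambda(\nu)=0$. Otherwise $\nu$ has a log-concave density $f$ with support $[-\alpha,\beta]$, where $\alpha,\beta>0$. Put $\ell_\lambda(y)=\frac12f(0)e^{\lambda y}$. The integral $\int yg\min(f,\ell_\lambda)\,dy$ is continuous in $\lambda$, with a positive limit at $+\infty$ and a negative limit at $-\infty$. Choose $\lambda$ for which it vanishes, and write
\[
 f=\min(f,\ell_\lambda)+\ell_\lambda\cdot(f/\ell_\lambda-1)_+.
\]
Both summands are positive near $0$. Both are log-concave, the second one because $\log(e^t-1)$ is concave and increasing for $t>0$. After normalization they belong to $\mathcal L$, so they must be proportional to $f$. Comparing the values at $0$, we get $\min(f,\ell_\lambda)=f/2$, that is, $f(y)=f(0)e^{\lambda y}$ on $(-\alpha,\beta)$. Since $g\nu$ has barycenter $0$, we have $\int g\,d\nu=f(0)M(\one_{[-\alpha,\beta]}g)$. Now $\Lambda(\nu)\ge0$ follows from \eqref{eq: intervals}.
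\end{proof}

We will apply this lemma to the sides of a shifted cube. The width of the corresponding Gaussian function will be
\[
 \omega(x):=\begin{cases}\exp(-6x^2-8x^4),& |x|\le\frac16,\\[2pt] 3e^{-14/81}\big(\frac12-|x|\big),&\frac16\le|x|<\frac12.\end{cases}
\]
The two expressions agree at $|x|=\frac16$, and $0<\omega\le1$.

\begin{lemma}\label{lem: omega}
For $|x|<\frac12$ we have $\omega(x)\le2.53\,(\frac12-|x|)$ and $\omega(x)\le W(\frac12+x,\frac12-x)$.
\end{lemma}

\begin{proof}
We may assume that $x\ge0$. On $[0,\frac16]$, the logarithmic derivative of $\omega(x)/(\frac12-x)$ is at least $2+4x-12x-32x^3>0$. On $[\frac16,\frac12)$, this ratio equals $3e^{-14/81}=2.523\ldots$ This proves the first inequality.

To prove the second one, write $W(\frac12+x,\frac12-x)=e^{-I(2x)}$, where $I$ is the Legendre transform of $\log(\sinh u/u)$. Then $I(0)=0$, and $I'$ is the inverse of the increasing function $L(u)=\coth u-1/u$. By Jensen's inequality, for $u>0$,
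\[
 L(u)=\frac u3\sum_{m=1}^\infty\frac{6}{\pi^2m^2}\cdot\frac1{1+u^2/(\pi m)^2}\ge\frac{5u}{15+u^2}.
\]
Let $0<y\le\frac13$ and $u=3y+1.8y^3+2.7y^5$. Then $u^2\le y^2(3+2.1y^2)^2\le9y^2+13.5y^4$, so $y(15+u^2)\le5u$. Hence $L(u)\ge y$, that is, $I'(y)\le u$. Integration gives
\[
 I(y)\le1.5y^2+0.45y^4+0.45y^6\le1.5y^2+0.5y^4,
\]
which is the claim for $x\le\frac16$. If $x>\frac16$, put $\beta=\frac12-x$. Then
\[
 W(\tfrac12+x,\beta)\ge W(2\beta,\beta)=3\beta\,W(\tfrac23,\tfrac13)\ge3\beta\,\omega(\tfrac16)=\omega(x). \qedhere
\]
\end{proof}

The next proposition applies to every affine subspace meeting the interior of the cube.

\begin{proposition}\label{prop: point}
Let $E\subset\R^n$ be a linear subspace of codimension $d$, where $0<d<n$, and let $x$ be an interior point of $Q_n$. Then for every unit vector $u\in E^\perp$,
\[
 \vol_{n-d}\big(Q_n\cap(x+E)\big)\ge\Big(\sum_{j=1}^n\omega(x_j)^2u_j^2\Big)^{-1/2}\prod_{j=1}^n\omega(x_j).
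\]
\end{proposition}

\begin{proof}
Put $\omega_j=\omega(x_j)$, $J_j=[-\frac12-x_j,\frac12-x_j]$ and $g_j(t)=\exp(-\pi t^2/\omega_j^2)$. Since $\sqrt{2\pi}/2.53>0.99$, Lemma \ref{lem: omega} shows that the interval $(\sqrt{2\pi}/\omega_j)J_j$ satisfies the assumptions of Lemma \ref{lem: comparison}. By scaling, $M(\one_{J_j}\nu)\ge M(g_j\nu)$ for all finite, compactly supported log-concave measures $\nu$ on $\R$.

Let $\mu$ be a measure of the same kind on $\R^n$, and let $s\in\R^n$ satisfy $s_j=0$. We apply the last inequality to the image of $e^{\pr sy}\mu$ under $y\mapsto y_j$ and take the infimum over all such $s$. This gives
\[
 M\big(\one_{J_j}(y_j)\,\mu\big)\ge M\big(g_j(y_j)\,\mu\big).
\]
Let $\mu_0$ be the Lebesgue measure of $E$ restricted to a ball centered at $0$. All functions $\one_{J_j}$ and $g_j$ are log-concave, so we can replace the indicators one after another:
\[
 \vol_{n-d}\big(Q_n\cap(x+E)\big)\ge M\Big(\prod_j\one_{J_j}(y_j)\,\mu_0\Big)\ge M\Big(\prod_jg_j(y_j)\,\mu_0\Big)=\int\prod_jg_j(y_j)\,d\mu_0(y).
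\]
The equality holds because the last measure is even. Let the radius of the ball tend to infinity. If $\Omega=\diag(\omega_1,\ldots,\omega_n)$ and the rows of the $d\times n$ matrix $P$ form an orthonormal basis of $E^\perp$, the limit is
\[
 \int_E\prod_jg_j(y_j)\,dy=\det(P\Omega^2P^\top)^{-1/2}\prod_j\omega_j.
\]
To see this, compute the density at $0$ of $PY$, where $Y$ has density $\prod_jg_j(y_j)/\omega_j$. All eigenvalues of $P\Omega^2P^\top$ lie in $(0,1]$. Hence its determinant does not exceed its smallest eigenvalue, which is at most $\pr{\Omega^2u}{u}$.
\end{proof}

It remains to choose $x$ and $u$. The point of $F$ nearest to the origin may be too close to a facet for this purpose. We will take instead $x_j=m(\theta_j)$ for a suitable $\theta\in E^\perp$, where the odd function $m$ and the even function $h$ are defined for $\theta\ge0$ by
\[
 m(\theta):=\begin{cases}\frac{\theta}{12},&\theta\le2,\\[2pt] \frac16,&2\le\theta\le2.6,\\[2pt] \frac12-\frac{13}{15\theta},&\theta\ge2.6,\end{cases}
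 \qquad
 h(\theta):=\begin{cases}\frac{\theta^2}{36},&\theta\le6,\\[2pt] \frac\theta2-\log\frac\theta6-2,&\theta\ge6.\end{cases}
\]
Both functions are continuous. For $\theta\ge6$,
\[
 \theta h'(\theta)-2h(\theta)=3-\tfrac\theta2+2\log\tfrac\theta6\le1-\tfrac\theta6\le0.
\]
So $h(\theta)/\theta^2$ is non-increasing on $(0,\infty)$, and consequently
\begin{equation}\label{eq: subadditive}
 \sum_{j=1}^nh(\theta_j)\ge h(|\theta|)\qquad\text{for all }\theta\in\R^n.
\end{equation}

\begin{lemma}\label{lem: one variable}
For all $\theta\in\R$ and $x=m(\theta)$,
\[
 \log\omega(x)+\theta x-\frac{\theta^2\omega(x)^2}{72}\ge h(\theta).
\]
\end{lemma}

\begin{proof}
We may assume that $\theta\ge0$. If $\theta\le2$, then $\theta=12x$ and the claim reduces to $\omega(x)^2\le1-4x^2$. This is true since $\omega(x)^2\le(1+12x^2)^{-1}$ and $x\le\frac16$.

If $\theta\ge2.6$, then $\theta\omega(x)=\kappa:=2.6\,e^{-14/81}$, where $\log\kappa>0.7826$ and $\kappa^2<4.79$. The left side equals
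\[
 \frac\theta2-\log\theta+\log\kappa-\frac{13}{15}-\frac{\kappa^2}{72}>\frac\theta2-\log\theta-0.151.
\]
The function $\frac\theta2-\log\theta-h(\theta)$ has derivative $(\theta-3)(6-\theta)/(18\theta)$ on $(0,6]$ and is constant on $[6,\infty)$. Its minimum is therefore $\frac54-\log3=0.1513\ldots$, and the claim follows.

On $[2,2.6]$ the difference of the two sides is a concave function of $\theta$, and we have seen that it is non-negative at both endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all}]
Write $F=v+E$ with $v\in E^\perp$ and $|v|=r$. Assume first that $r<\frac12$. Let $\Psi(t)=\int_0^tm$. Since $\Psi(t)/|t|\to\frac12$ as $|t|\to\infty$ and $\sum_j|\theta_j|\ge|\theta|$, the function $\sum_j\Psi(\theta_j)-\pr v\theta$ tends to infinity with $|\theta|$. Let $\theta$ be a point where it attains its minimum over $E^\perp$, and put $x_j=m(\theta_j)$. Then $x$ is an interior point of $Q_n$, and $x-v$ is orthogonal to $E^\perp$. Hence, with $N=|\theta|$,
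\[
 F=x+E\qquad\text{and}\qquad\pr\theta x=\pr\theta v\le rN.
\]
If $N=0$, then $x=0$ and Proposition \ref{prop: point} gives the bound $1$. Otherwise, set $B=\sum_j\theta_j^2\omega(x_j)^2$ and note that $0<B\le N^2$. Proposition \ref{prop: point} with $u=\theta/N$, Lemma \ref{lem: one variable} and \eqref{eq: subadditive} yield
\[
 \log\vol_{n-d}(Q_n\cap F)\ge h(N)-rN+\frac B{72}-\frac12\log\frac B{N^2}.
\]
As a function of $B$, the right side decreases on $(0,36]$ and increases afterwards. If $N\le6$, we may replace $B$ by $N^2$ and get the lower bound
\[
 \frac{N^2}{24}-rN\ge-6r^2.
\]
If $N\ge6$, we may replace $B$ by $36$ and get the lower bound
\[
 N\Big(\frac12-r\Big)-\frac32\ge\frac32-6r\ge-6r^2.
\]

Finally, let $r=\frac12$. For $\lambda>1$, the previous case gives
\[
 \vol_{n-d}(\lambda Q_n\cap F)\ge\vol_{n-d}(Q_n\cap\lambda^{-1}F)\ge e^{-3/2}.
\]
The sets $\lambda Q_n\cap F$ decrease to $Q_n\cap F$ as $\lambda\downarrow1$, and the theorem follows.
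\end{proof}

\section{Volume formulas and Fourier estimates}\label{sec: Fourier}

From now on, $U,U_1,U_2,\ldots$ are independent random variables uniformly distributed on $[-1,1]$, and $X_a=\sum_ja_jU_j$. By symmetry, and since zero coordinates can be dropped, we assume that $a_1\ge a_2\ge\cdots\ge a_n>0$. If $|a|=1$, then $A(a,\cdot)$ is twice the density of $X_a$. The characteristic function of $X_a$ is $\phi(s)=\prod_j\sinc(a_js)$, where $\sinc x=\frac{\sin x}x$. For $n\ge2$, Fourier inversion gives the classical formulas, cf. \cite{B},
\begin{equation}\label{eq: inversion}
 A(a,t)=\frac2\pi\int_0^\infty\phi(s)\cos(ts)\,ds,\qquad
 \P(X_a>t)=\frac12-\frac1\pi\int_0^\infty\phi(s)\frac{\sin(ts)}s\,ds.
\end{equation}
Let $\Gamma$ be a centered normal variable with variance $\frac13$. Its characteristic function is $\gamma(s)=e^{-s^2/6}$. If we replace $\phi$ by $\gamma$, the right sides in \eqref{eq: inversion} become $\sqrt{6/\pi}\,e^{-3t^2/2}$ and $\P(\Gamma>t)$. We therefore need two-sided bounds for $\Delta:=\gamma-\phi$.

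\begin{lemma}\label{lem: Delta}
Let $|a|=1$ and $a_1^2\le\frac27$. Put $\delta=\sum_ja_j^4$ and $S=\pi/a_1$, so that $S>5.877$. Then
\begin{enumerate}
\item[(a)] $0\le\Delta(s)\le\delta s^4\gamma(s)/\pi^4$ for $0\le s\le S$;
\item[(b)] $\Delta(s)\ge\delta s^4\gamma(s)/200$ for $0\le s\le3\pi/2$;
\item[(c)] $\int_S^\infty|\phi(s)|\,ds\le0.084\,\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le x<\pi$, we have $\sinc x=e^{-x^2/6-\chi(x)}$, where
\[
 \chi(x)=\sum_{m=2}^\infty\frac{\zeta(2m)}m\Big(\frac x\pi\Big)^{2m}=\frac{x^4}{180}+\frac{x^6}{2835}+\frac{x^8}{37800}+\cdots.
\]
Since $\zeta(4l)\le1+2^{1-4l}\le\frac{4l+2}{4l+1}$, the terms with $m=2l$ and $m=2l+1$ add up to at most $\frac1l(x/\pi)^{4l}$. Hence $1-x^4/\pi^4\le e^{-\chi(x)}\le1$. Multiplying these inequalities for $x=a_js$, we get $1-\delta s^4/\pi^4\le\phi(s)/\gamma(s)\le1$.

(b) Let $y=\delta s^4/180$. As $\delta\le\frac27$ and $s\le3\pi/2$, we have $y<0.79$. Jensen's inequality gives $\sum_ja_j^{2m}\ge\delta^{m-1}$, and so
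\[
 \sum_j\chi(a_js)\ge\frac{\delta s^4}{180}+\frac{\delta^2s^6}{2835}+\frac{\delta^3s^8}{37800}\ge y+0.5y^2+0.3y^3.
\]
The function
\[
 \frac{y+0.5y^2+0.3y^3+\log(1-0.9y)}{y^3}=\frac{0.1}{y^2}+\frac{0.095}y+0.057-\sum_{m\ge4}\frac{0.9^m}{m}y^{m-3}
\]
is decreasing. It is positive at $y=0.79$, where the numerator equals $1.249\ldots-1.241\ldots$ Thus $\phi(s)/\gamma(s)\le1-0.9y$, as required.

(c) We separate the factors of $\phi$ as in Ball \cite{B}. Put $p_j=a_j^{-2}\ge3.5$. By the arithmetic-geometric mean inequality, $|\phi(s)|\le\sum_ja_j^2|\sinc(a_js)|^{p_j}$. For $s\le\pi/a_j$ we have $|\sinc(a_js)|^{p_j}\le\gamma(s)$. Hence
\[
 \int_S^\infty|\phi|\le\int_S^\infty\gamma+\sum_ja_j^4\,p_j^{3/2}\int_\pi^\infty|\sinc x|^{p_j}\,dx.
\]
Since $\delta\ge(\pi/S)^4$ and $s^3\gamma(s)$ decreases for $s\ge3$,
\[
 \int_S^\infty\gamma\le\frac{3\gamma(S)}S\le\frac{3S^3\gamma(S)}{\pi^4}\,\delta\le0.02\,\delta.
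\]
Let $p\ge3.5$, and let $c$ be the midpoint of $[l\pi,(l+1)\pi]$, $l\ge1$. On $[0,\frac\pi2]$, the function $(c+z)^{-p}+(c-z)^{-p}$ increases, while $\cos^3z$ decreases and has mean value $\frac4{3\pi}$. Applying Chebyshev's integral inequality for each $l$, we obtain
\[
 p^{3/2}\int_\pi^\infty|\sinc x|^p\,dx\le p^{3/2}\int_\pi^\infty\frac{|\sin x|^3}{x^p}\,dx\le\frac{4p^{3/2}}{3\pi}\int_\pi^\infty\frac{dx}{x^p}=\frac{4p^{3/2}}{3(p-1)\pi^p}.
\]
The last expression decreases in $p$ and is smaller than $0.064$ at $p=3.5$.
\end{proof}

We fix the value $\tau:=0.551$ for the rest of the paper.

\begin{proposition}\label{prop: small}
If $|a|=1$ and $a_1^2\le\frac27$, then $A(a,1)>c_0$ and $\P(X_a>\tau)>\P(\Gamma>\tau)$.
\end{proposition}

\begin{proof}
By \eqref{eq: inversion}, we have to show that $\int_0^\infty\Delta(s)k(s)\,ds>0$ for the two kernels
\[
 k_1(s)=-\cos s,\qquad k_2(s)=5.7\,\frac{\sin(\tau s)}s.
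\]
Both satisfy $|k|\le1$ on $[S,\infty)$. On this half-line $\delta s^4\ge\pi^4$, so
\begin{equation}\label{eq: large s}
 -|\phi(s)|\le\Delta(s)\le\delta s^4\gamma(s)/\pi^4+|\phi(s)|,\qquad s\ge S.
\end{equation}
Let $\nu$ be the measure with density $s^4\gamma(s)$ on $(0,\infty)$, and write $k=k_+-k_-$ with $k_\pm=\max(\pm k,0)$. Lemma \ref{lem: Delta} and \eqref{eq: large s} give
\[
 \frac1\delta\int_0^\infty\Delta k\,ds\ge\frac1{200}\int_{\pi/2}^{3\pi/2}k_+\,d\nu-\frac1{\pi^4}\int_0^\infty k_-\,d\nu-0.084.
\]
The right side exceeds $0.162-0.066-0.084>0$ once we check that
\begin{equation}\label{eq: kernels}
 \int_{\pi/2}^{3\pi/2}k_+\,d\nu>32.4\qquad\text{and}\qquad\int_0^\infty k_-\,d\nu<6.4.
\end{equation}

The density of $\nu$ is log-concave, so $\nu([z,\infty))\le z^4\gamma(z)/(\frac z3-\frac4z)$ for $z>\sqrt{12}$. In particular,
\begin{equation}\label{eq: nu tail}
 \nu\big([\tfrac{5\pi}2,\infty)\big)<0.1\qquad\text{and}\qquad\nu\big([5.7,\infty)\big)<4.
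\end{equation}
The total mass of $\nu$ is $\nu_0=27\sqrt{3\pi/2}=58.611\ldots$ Differentiating the Fourier transform of $\gamma$ four times, we find
\[
 \int_0^\infty\cos(ls)\,d\nu=\nu_0\,(1-6l^2+3l^4)\,e^{-3l^2/2}.
\]
Thus $\int\cos s\,d\nu=-2e^{-3/2}\nu_0=-0.44626\ldots\cdot\nu_0$. The expansion $|\cos s|=\frac2\pi-\frac4\pi\sum_{l\ge1}\frac{(-1)^l}{4l^2-1}\cos(2ls)$ gives
\[
 \int|\cos s|\,d\nu=\Big(\frac2\pi+\frac{100}{3\pi}e^{-6}+\eta\Big)\nu_0=0.6629\ldots\cdot\nu_0,\qquad|\eta|<10^{-8}.
\]
It follows that $\int(k_1)_-\,d\nu<6.4$ and $\int(k_1)_+\,d\nu>32.5$. Together with \eqref{eq: nu tail}, this proves \eqref{eq: kernels} for $k_1$.

Since $5.7\tau<\pi$, the kernel $k_2$ is positive and decreasing on $(0,5.7]$. As $|k_2|\le1$ on $[5.7,\infty)$, we get $\int(k_2)_-\,d\nu<4$ from \eqref{eq: nu tail}. Moreover, $k_2(4.1)>1$ and $k_2(\frac{3\pi}2)>0.6>|\cos4.1|$. Hence $k_2\ge k_1$ on $[\frac\pi2,\frac{3\pi}2]$, and \eqref{eq: kernels} holds for $k_2$ as well.
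\end{proof}

\section{Tails of sums of uniform variables}\label{sec: tails}

Let $\xi_1,\xi_2,\ldots$ be independent and uniformly distributed on the sphere $S^2$. By Archimedes' theorem, a coordinate of $\xi_j$ is distributed like $U$. Hence $X_a$ has the same distribution as $RU$, where $R=|\sum_ja_j\xi_j|$ is independent of $U$; cf. \cite{KKw,KR}. We will use the sharp Khintchine inequality of Lata{\l}a and Oleszkiewicz \cite{LO} for the first moment, which states that $\E|X_a|\ge|a|\E|\Gamma|$ for every $a\in\R^n$. It gives
\begin{equation}\label{eq: LO}
 \E R=2\E|X_a|\ge2\sqrt{\frac2{3\pi}}\,|a|\ge0.92\,|a|.
\end{equation}
We begin with upper bounds.

\begin{lemma}\label{lem: upper}
For all $a\in\R^n$ and $y>0$,
\[
 \P(X_a>y)\le\frac34\,\frac{|a|^{10}}{y^{10}}\qquad\text{and}\qquad\E(X_a-y)_+\le0.0148\,\frac{|a|^6}{y^5}.
\]
\end{lemma}

\begin{proof}
For all integers $l\ge0$ we have $\E U^{2l}\le\E\Gamma^{2l}$. Expanding the power, we get $\E X_a^{2l}\le|a|^{2l}\E\Gamma^{2l}$, that is, $\E R^{2l}\le(2l+1)!!\,3^{-l}|a|^{2l}$. For $z\in[0,1]$, we have $z^{10}(1-z)\le10^{10}/11^{11}$ and $z^5(1-z)^2\le4\cdot5^5/7^7$. Taking $z=y/R$, we obtain
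\begin{align*}
 \P(X_a>y)&=\frac12\E\Big(1-\frac yR\Big)_+\le\frac{10^{10}}{2\cdot11^{11}}\cdot\frac{10395}{243}\cdot\frac{|a|^{10}}{y^{10}},\\
 \E(X_a-y)_+&=\E\frac{(R-y)_+^2}{4R}\le\frac{5^5}{7^7}\cdot\frac{105}{27}\cdot\frac{|a|^6}{y^5}.
\end{align*}
The two constants are $0.7496\ldots$ and $0.01475\ldots$
\end{proof}

The following lower bound holds without any restriction on the coordinates.

\begin{proposition}\label{prop: lower}
If $|a|=1$ and $0\le t\le\tau$, then $\P(X_a>t)\ge\frac12e^{-1.96t}$.
\end{proposition}

\begin{proof}
The distribution of $X_a$ is symmetric and log-concave. Thus $\P(X_a>t)$ is a log-concave function of $t$ which equals $\frac12$ at $0$, and it suffices to consider $t=\tau$. We have $\frac12e^{-1.96\tau}<0.1699$ and $\P(\Gamma>\tau)=0.16995\ldots$ So Proposition \ref{prop: small} settles the case $a_1^2\le\frac27$.

Assume now that $b:=a_1>\sqrt{2/7}>0.534$. We will show that $\P(X_a>\tau)\ge0.17$. Put $Z=\sum_{j\ge2}a_jU_j$. Integration with respect to $U_1$ gives
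\[
 2b\,\P(X_a>\tau)=\E(Z+b-\tau)_+-\E(Z-b-\tau)_+.
\]
By Lemma \ref{lem: upper}, the last expectation is at most $0.0148\cdot(5/7)^3/1.085^5<0.0036$. To estimate the other one, represent $Z$ as $RU$. By \eqref{eq: LO}, for any $q\in[0,1]$,
\[
 \E(Z+b-\tau)_+\ge\E\big[(RU+b-\tau)\one_{\{U>1-2q\}}\big]\ge q(b-\tau)+0.92\,q(1-q)\sqrt{1-b^2}.
\]
It is therefore enough to find, for each $b\in[0.534,1]$, a value of $q$ with
\[
 H_q(b):=q(b-\tau)+0.92\,q(1-q)\sqrt{1-b^2}-0.34\,b\ge0.0036.
\]
Each function $H_q$ is concave, so on an interval $[b_0,b_1]$ only the endpoints have to be checked. The table gives the choices of $q$ and the endpoint values, rounded down.
\[
\begin{array}{c|c|c|c}
 [b_0,b_1]&q&H_q(b_0)&H_q(b_1)\\ \hline
 {[0.534,\,0.6]}&0.5&0.0044&0.0045\\
 {[0.6,\,0.75]}&0.55&0.0051&0.0050\\
 {[0.75,\,0.9]}&0.7&0.0120&0.0225\\
 {[0.9,\,1]}&1&0.0430&0.1090
\end{array}
\]
All these values exceed $0.0036$, and the proof is complete.
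\end{proof}

\section{The sharp bound for hyperplane sections}\label{sec: hyp}

\begin{proof}[Proof of Theorem \ref{thm: hyp}]
By Brunn's theorem, $A(a,t)$ is non-increasing in $t\ge0$, so we may take $t=1$. If $a_1^2\le\frac27$, the inequality is contained in Proposition \ref{prop: small}. If $a_1=1$, the section is a facet and has volume $1$.

Let $\sqrt{2/7}<a_1<1$, and put
\[
 z=\sqrt{\frac{1-a_1}{1+a_1}},\qquad a'=\frac{(a_2,\ldots,a_n)}{\sqrt{1-a_1^2}}.
\]
Then $|a'|=1$ and $0<z<\tau$. Conditioning on $U_2,\ldots,U_n$, we get
\[
 A(a,1)=\frac1{a_1}\P\Big(1-a_1\le\sum_{j\ge2}a_jU_j\le1+a_1\Big)=\frac{1+z^2}{1-z^2}\,\P\Big(z\le X_{a'}\le\frac1z\Big).
\]
Note that $\frac32z^4e^{1.96z}<\frac12$ for $z\le\tau$. Hence Proposition \ref{prop: lower} and Lemma \ref{lem: upper} imply
\[
 \P\Big(z\le X_{a'}\le\frac1z\Big)\ge\frac12e^{-1.96z}-\frac34z^{10}\ge\frac12e^{-1.96z}\Big(1-\frac{z^6}2\Big)\ge\frac12e^{-1.96z-2z^6/3}.
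\]
Since $\log\frac{1+z^2}{1-z^2}\ge2z^2+\frac23z^6$, we conclude that
\[
 A(a,1)\ge\frac12e^{2z^2-1.96z}\ge\frac12e^{-0.4802}>0.309>c_0.
\]

As observed in \cite{KR}, the value $c_0$ is approached by the diagonal directions $a^n=n^{-1/2}(1,\ldots,1)$. Indeed, for these vectors $\delta=1/n$, so $\int_0^\infty|\Delta|=O(1/n)$ by Lemma \ref{lem: Delta} and \eqref{eq: large s}. Thus \eqref{eq: inversion} gives
\begin{equation}\label{eq: diagonal}
 \lim_{n\to\infty}A(a^n,t)=\sqrt{6/\pi}\,e^{-3t^2/2}\qquad\text{for all }t\ge0,
\end{equation}
and for $t=1$ this limit is $c_0$.
\end{proof}

\begin{remark}\label{rem: diagonal}
(a) If $H\subset\R^n$ is a hyperplane, then $H\times\{0\}\subset\R^{n+d-1}$ has codimension $d$, lies at the same distance from the origin, and gives a section of the same volume. Hence, for every $d$,
\[
 e^{-3/2}\le\e(d)\le\e(1)=\sqrt{6/\pi}\,e^{-3/2}.
\]

(b) Proposition \ref{prop: point} also covers subspaces far outside the inscribed ball. If $F$ contains a point $x$ with $\max_j|x_j|\le\frac16$, then
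\[
 \vol_{n-d}(Q_n\cap F)\ge\exp\Big(-6|x|^2-8\sum_{j=1}^nx_j^4\Big).
\]
Taking $x=\frac t2a^n$ with large $t$ in \eqref{eq: diagonal}, we see that the coefficient $6$ in this inequality cannot be decreased.
\end{remark}

\end{document}
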